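\documentclass[1p,number,times]{elsarticle}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\newcommand{\ad}{\overline{\rm d}}
\newcommand{\bomega}{{\rm b}\omega}
\newcommand{\TM}{{\rm TM}}
\newcommand{\ITM}{{\rm ITM}^e}
\newcommand{\td}{{\rm td}}
\newcommand{\CC}{\mathscr C}
\newcommand{\DD}{\mathscr D}
\newcommand{\EE}{\mathbb E}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newproof{proof}{Proof}
\newproof{pstar}{Proof of Theorem~\ref{thm:star}}
\newproof{pstrong}{Proof of Theorem~\ref{thm:strong}}
\newproof{pweak}{Proof of Theorem~\ref{thm:weak}}

\begin{document}
\begin{frontmatter}
\title{A short route to $\chi_p$-bounded classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Jiang, Ne\v set\v ril and Ossona de Mendez characterized the hereditary classes
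on which each low tree-depth chromatic number $\chi_p$ is bounded in terms of the
clique number. Their proof uses theorems of K\"uhn and Osthus, Dvo\v r\'ak and
R\"odl, together with the theory of bounded expansion. We give a short proof of
the full characterization that assumes only Ramsey's theorem and basic facts on
degeneracy and tree-depth. It rests on an induction over small connected sets, in
which the only obstructions are induced paths. We also obtain their
characterizations of weakly $\chi_p$-bounded classes and of the $\chi_s$-bounded
classes defined by excluding a forest and a biclique.
\end{abstract}
\end{frontmatter}

\section{Introduction}
Following Gy\'arf\'as \cite{Gyarfas}, a hereditary class of graphs is called
\emph{$\chi$-bounded} when the clique number of its members controls their
chromatic number. One can ask the same of the invariants
$\chi_1\leq\chi_2\leq\cdots$ of Ne\v set\v ril and Ossona de Mendez \cite{NOtd}.
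Here $\chi_p(G)$ is the least number of colors needed to color $G$ so that, for
all $i\leq p$, any $i$ colors induce a subgraph of tree-depth at most $i$. The
first two terms are the chromatic number $\chi$ and the star chromatic number
$\chi_s$.

This question was studied by Jiang, Ne\v set\v ril and Ossona de Mendez
\cite{JNO}. For star colorings, in answer to two conjectures of Karthick, they
obtained the following.

\begin{theorem}[\cite{JNO}]\label{thm:star}
Let $T$ be a forest and let $1\leq r\leq t$. The graphs with no induced $T$ and no
induced $K_{r,t}$ have $\chi_s$ bounded by a function of $\omega$ exactly when
$r=1$ or some $1$-subdivided tree contains $T$ as a subgraph.
\end{theorem}

Their general results involve subdivisions. Let $H^{(r)}$ be the graph obtained by
inserting exactly $r$ vertices in every edge of $H$. We write $H\in\ITM_r(G)$ if
$H^{(r)}$ is an induced subgraph of $G$. We write $H\in\TM_r(G)$ if some subgraph
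of $G$ arises from $H$ by inserting at most $r$ vertices in every edge. For a class
$\CC$, the classes $\ITM_r(\CC)$ and $\TM_r(\CC)$ are the unions over $G\in\CC$.
The value of an invariant on a class is its supremum, and $\ad$ stands for the
average degree.

\begin{definition}[\cite{JNO}]
A hereditary class is \emph{strongly $\chi_p$-bounded} if, on its members $G$, some
function of $\omega(G)$ bounds $\chi_p(G)$. It is \emph{weakly $\chi_p$-bounded} if
some function of $\omega(\TM_{p-1}(G))$ does.
\end{definition}

Our main subject is the characterization of the strong notion. (The remaining terms
are defined in Section~\ref{sec:prelim}.)

\begin{theorem}[\cite{JNO}]\label{thm:strong}
For a hereditary class $\CC$, these five conditions are equivalent:
\begin{enumerate}[\rm (i)]
\item $\CC$ is strongly $\chi_p$-bounded for all $p$;
\item for all $t$, the class $\CC_t=\{G\in\CC\mid\omega(G)\leq t\}$ has bounded
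expansion;
\item for all $r\geq0$, some function of $\omega(G)$ bounds $\ad(\TM_r(G))$ on $\CC$;
\item $\CC$ is $\chi$-bounded, omits some complete bipartite graph, and satisfies
$\ad(\ITM_r(\CC))<\infty$ for all $r\geq1$;
\item each connected acyclic oriented graph has a restricted dual for the class
$\vec\CC$ of all orientations of members of $\CC$.
\end{enumerate}
\end{theorem}

The weak notion has a parallel description.

\begin{theorem}[\cite{JNO}]\label{thm:weak}
For a hereditary class $\CC$, these five conditions are equivalent:
\begin{enumerate}[\rm (i)]
\item $\CC$ is weakly $\chi_p$-bounded for all $p$;
\item $\CC$ is $\chi$-bounded, and so is $\ITM_r(\CC)$ for all $r\geq1$;
\item $\CC$ is $\chi$-bounded, and $\ad(\ITM_r(\CC))<\infty$ for all $r\geq1$;
\item $\CC$ is $\chi$-bounded and, for all $p$, some function of
$\bomega(G)=\max\{s\mid K_{s,s}\subseteq G\}$ bounds $\chi_p(G)$ on $\CC$;
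\item $\CC$ is $\chi$-bounded and, for all $s$ and $p$, its members with no induced
$K_{s,s}$ form a strongly $\chi_p$-bounded class.
\end{enumerate}
\end{theorem}

In \cite{JNO}, the passage from (iv) to (i) in Theorem~\ref{thm:strong} takes four
steps. The theorem of K\"uhn and Osthus \cite{KO} bounds the average degree. A lemma
of Dvo\v r\'ak \cite{Dind}, built on two further lemmas of \cite{KO}, passes from
induced subdivisions to arbitrary ones. A second result of Dvo\v r\'ak \cite{Dsub}
passes to shallow minors, and the low tree-depth coloring theorem \cite{NO1}
concludes. Condition (v) requires in addition the duality theorem of \cite{NO3}, a
lemma of \cite{Dsub} on subdivided graphs of large chromatic number, and R\"odl's
theorem \cite{Rodl} on triangle-free subgraphs. Later work \cite{BBCD,GH} has greatly
improved the bounds in the K\"uhn--Osthus theorem, but it concerns only the first
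step.

Our proof of Theorem~\ref{thm:strong} occupies Sections~\ref{sec:core}
and~\ref{sec:strong} and assumes none of these results. It makes three
simplifications.
\begin{itemize}
\item Since $\chi$-boundedness is part of (iv), degeneracy has to be bounded only
for bipartite graphs. There one sampling and one double count suffice.
\item We go from induced subdivisions to colorings directly, by giving a root to
every small connected set. A set that resists the induction is automatically an
induced path of known length. The same sampling turns these paths into an induced
subdivision (Lemma~\ref{lem:step}).
\item One explicit family of oriented graphs, each a directed path with two extra
arcs, reduces (v)$\Rightarrow$(iv) to counting.
\end{itemize}
Theorems~\ref{thm:weak} and~\ref{thm:star} are then derived in
Sections~\ref{sec:weak} and~\ref{sec:star}. The routine implications are argued
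essentially as in \cite{JNO}. Several auxiliary lemmas are known; we give their
sources, and we also prove them.

\section{Definitions and notations}\label{sec:prelim}
All graphs are finite, and $|G|$ and $\|G\|$ count the vertices and the edges of
$G$. The notation $H\subseteq G$ refers to subgraphs that need not be induced. A
class is \emph{hereditary} (resp.\ \emph{monotone}) if it contains the induced
subgraphs (resp.\ the subgraphs) of its members. For $\CC$ hereditary and $r\geq1$,
the class $\ITM_r(\CC)=\{H\mid H^{(r)}\in\CC\}$ is monotone. Bounding functions are
taken non-decreasing. A \emph{connected set} is a non-empty set of vertices
inducing a connected subgraph.

A graph $G$ is \emph{$d$-degenerate} if each of its non-empty subgraphs has a vertex
of degree at most $d$. It then has an acyclic orientation with out-degrees at most
$d$. Hence it is $(d+1)$-colorable, has at most $d|G|$ edges, and has at most
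$\binom d{s-1}|G|$ cliques of size $s$. The least such $d$ is the \emph{degeneracy}
of $G$, and it is the minimum degree of some induced subgraph.

The \emph{tree-depth} $\td(G)$ is $0$ if $G$ has no vertex, is $1+\min_v\td(G-v)$ if
$G$ is connected, and is the maximum over the components otherwise. It does not
increase under taking minors, and $\|G\|\leq\td(G)\,|G|$ (see \cite{NOtd}). In a
colored graph $G$, the vertices with color in $I$ induce the subgraph $G_I$.

A \emph{depth-$r$ minor} is a minor whose branch sets induce subgraphs of radius at
most $r$. A class has \emph{bounded expansion} if, for each $r$, the depth-$r$ minors
of its members have bounded average degree.

For directed graphs, $\vec F\to\vec G$ means that there is a homomorphism, that is,
an arc-preserving map, from $\vec F$ to $\vec G$. An \emph{oriented graph} has no
loop and no directed $2$-cycle. A \emph{restricted dual} of $\vec F$ for $\vec\CC$ is
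a directed graph $\vec D$ such that $\vec F\nrightarrow\vec D$ and
\[
\vec F\nrightarrow\vec G\iff\vec G\to\vec D\qquad\text{for all }\vec G\in\vec\CC.
\]
The implication from right to left already follows from $\vec F\nrightarrow\vec D$.

We use two Ramsey-type facts. First, if $\omega(G)\leq t$ and $G$ has no induced
$K_{s,s}$, then $\bomega(G)$ is bounded in terms of $s$ and $t$ (apply Ramsey's
theorem to both sides of a biclique). Second, a tournament on $2^p$ vertices
contains a transitive tournament on $p$ vertices.

\section{Biclique-free classes of graphs}\label{sec:core}
The aim of this section is the following statement.

\begin{proposition}\label{prop:core}
Let $\DD$ be a class with $\chi(\DD)<\infty$, $\bomega(\DD)<\infty$, and
$\ad(\ITM_r(\DD))<\infty$ for all $r\geq1$. Then $\chi_p(\DD)<\infty$ for all $p$.
\end{proposition}

Our tool is the sampling argument of Clarkson and Shor \cite{CS}, in essentially the
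form of \cite[Lemma~22]{AKP}. We identify an edge with the set of its two ends.

\begin{lemma}\label{lem:sample}
Let $c,m$ be positive integers. For each edge $e$ of a graph $J$, let
$W_e\supseteq e$ be a set of at most $m$ vertices. Say that $B\subseteq V(J)$
\emph{isolates} $e$ if $W_e\cap B=e$. If every $B$ isolates at most $c|B|/2$ edges,
then $J$ is $4cm$-degenerate.
\end{lemma}
\begin{proof}
Let $U\subseteq V(J)$. Put each vertex of $U$ in $B$ independently with probability
$\rho=1/(2m)$. An edge of $J[U]$ is isolated with probability at least
$\rho^2(1-\rho m)=\rho^2/2$. Taking expectations gives
$\rho^2\|J[U]\|/2\leq c\rho|U|/2$, that is, $\|J[U]\|\leq2cm|U|$.
\qed\end{proof}

The next lemma is the bipartite case of the K\"uhn--Osthus theorem. Related counts
appear in \cite{AKP}, and are applied to geometric biclique-free graphs by Keller and
Smorodinsky \cite{KS}.

\begin{lemma}\label{lem:bip}
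For all positive integers $c,s$ there is $d_0$ such that every bipartite graph $G$
with $K_{s,s}\not\subseteq G$ and $\ad(\ITM_1(G))\leq c$ is $d_0$-degenerate.
\end{lemma}
\begin{proof}
Let $d\geq1$ be the degeneracy of $G$. Passing to an induced subgraph, we may assume
that $G$ has minimum degree $d$. Let $X,Y$ be its sides, with $|X|\geq|Y|$. As
$\|G\|\leq2d|X|$, the set $A$ of vertices of $X$ of degree at most $4d$ satisfies
$|A|\geq|X|/2\geq|Y|/2$.

Let $J$ be the graph on $Y$ whose edges are the pairs with a common neighbor in $A$.
For each edge $e$, choose such a neighbor $a_e$ and let $W_e=N(a_e)$. A set
$B\subseteq Y$, together with the vertices $a_e$ of the edges it isolates, induces in
$G$ the $1$-subdivision of the graph on $B$ formed by these edges. So $B$ isolates at
most $c|B|/2$ edges, and $J$ is $16cd$-degenerate by Lemma~\ref{lem:sample}.

Any $s$ neighbors of a vertex of $A$ form a clique of $J$, and they have fewer than
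$s$ common neighbors in $G$. Hence
\[
\frac{|Y|}2\binom ds\leq\sum_{a\in A}\binom{\deg(a)}s\leq s\,|Y|\binom{16cd}{s-1}.
\]
After division by $|Y|$, the two ends are polynomials in $d$ of degrees $s$ and
$s-1$. This bounds $d$ in terms of $c$ and $s$.
\qed\end{proof}

We now consider maps $R$ that assign to each vertex $v$ of $G$ a set of vertices
$R(v)$ containing $v$. The \emph{width} of $R$ is $\max_v|R(v)|$. We put
$R^2(v)=\bigcup_{x\in R(v)}R(x)$, so that $R(v)\subseteq R^2(v)$.

\begin{definition}
An \emph{$R$-root} of a set $X$ is a vertex of $X$ that lies in $R(x)$ for all
$x\in X$. The map $R$ is a \emph{$k$-guide} if every connected set of at most $k$
vertices has an $R$-root.
\end{definition}

Guides retain one property of the transitive fraternal augmentations of \cite{NO1}
and of the weak reachability sets used by Zhu \cite{Zhu}. The next lemma is the heart
of the paper. It performs an augmentation step using induced subdivisions only.

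\begin{lemma}\label{lem:step}
Let $k\geq2$ and $c\geq1$ be integers. If $G$ has a $k$-guide of width $w$ and
$\ad(\ITM_{k-1}(G))\leq c$, then $G$ has a $(k+1)$-guide of width at most
$w^2+4c(k+1)w^2$.
\end{lemma}
\begin{proof}
Let $R$ be the given guide. Call a connected set of $k+1$ vertices \emph{critical} if
it has no $R^2$-root.

\smallskip\noindent\emph{Critical sets are induced paths.}
Let $X$ be critical. Call $u\in X$ \emph{removable} if $X\setminus\{u\}$ is
connected, and in that case fix an $R$-root $z_u$ of $X\setminus\{u\}$. Let $u,v$ be
distinct removable vertices, and suppose that $z_u\neq v$. Then $z_v$ lies in both
$R(z_u)$ and $R(u)$, so it is an $R^2$-root of $X$, a contradiction. Thus $z_u=v$ for
every removable $v\neq u$, and at most two vertices are removable.

The leaves of a spanning tree of $G[X]$ are removable, so this tree is a path
$x_0\dots x_k$. The path is induced, since a chord $x_ix_j$ with $j>i+1$ would make
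$x_{i+1}$ removable. Its ends $u,v$ satisfy $z_u=v$ and $z_v=u$, and neither of them
is an $R^2$-root of $X$. Therefore
\begin{equation}\label{eq:crit}
u,v\in R(x)\text{ for every inner vertex }x,\qquad u\notin R^2(v),\qquad v\notin R^2(u).
\end{equation}

\smallskip\noindent\emph{Their ends form a sparse graph.}
Let $J$ be the graph on $V(G)$ whose edges are the pairs of ends of critical paths.
For each edge $e$, choose one such path $P_e$ and let
$W_e=\bigcup_{x\in V(P_e)}R^2(x)$. Fix $B\subseteq V(G)$, and let $H$ be the graph
formed by the edges that $B$ isolates and their ends. If $e\in E(H)$ and
$x\in V(P_e)$, then $R^2(x)\cap B\subseteq e$, so \eqref{eq:crit} gives
\begin{equation}\label{eq:trace}
R(x)\cap B=R^2(x)\cap B=
\begin{cases}
\{x\}&\text{if $x$ is an end of $P_e$,}\\
e&\text{if $x$ is an inner vertex of $P_e$.}
\end{cases}
\end{equation}
Consequently, among the paths $P_e$ with $e\in E(H)$, an inner vertex of one lies on
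no other. Their union is thus a copy of $H^{(k-1)}$.

This copy is induced. Indeed, let $x,y$ be two of its vertices that are adjacent in
$G$. As $\{x,y\}$ has an $R$-root, we may assume that $y\in R(x)$. Then
$R(y)\cap B\subseteq R^2(x)\cap B$. By \eqref{eq:trace}, this forces $x$ to be an
inner vertex of some $P_e$, and $y$ to lie on the same path. As $P_e$ is induced,
$xy$ is one of its edges.

Hence $\|H\|\leq c|B|/2$, and $J$ is $4c(k+1)w^2$-degenerate by
Lemma~\ref{lem:sample}.

\smallskip\noindent\emph{The new guide.}
Orient $J$ with out-degrees at most $4c(k+1)w^2$. Let $R'(v)$ consist of $R^2(v)$ and
the out-neighbors of $v$ in $J$. If a critical path has ends $u,v$ and the edge $uv$
is oriented towards $v$, then $v$ is an $R'$-root of the path by \eqref{eq:crit}.
Every other connected set of at most $k+1$ vertices already has an $R^2$-root.
\qed\end{proof}

A coloring is \emph{$R$-proper} if no vertex $v$ shares its color with another vertex
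of $R(v)$. If $R$ has width $w$, these constraints form a $(2w-2)$-degenerate graph,
so $2w-1$ colors suffice. We finish with the usual argument on centered colorings
\cite{NOtd}.

\begin{lemma}\label{lem:color}
Let $k=p2^{p+1}$. If $G$ has a $k$-guide $R$ of width $w$, then $\chi_p(G)\leq2w-1$.
\end{lemma}
\begin{proof}
Take an $R$-proper coloring with $2w-1$ colors. In a connected set of at most $k$
vertices, the color of a root occurs exactly once. By induction on $j\leq p$, a path
with at most $j$ colors has fewer than $2^j$ vertices. Indeed, deleting a uniquely
colored vertex from such a path on $2^j$ vertices would leave a path on $2^{j-1}$
vertices with at most $j-1$ colors.

Let $X$ be any connected set with at most $p$ colors, and suppose that each of them
occurs at least twice in $X$. Pick two vertices of each color, and join one of the
picked vertices to all the others by paths in $G[X]$. The union of these paths is a
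connected set of at most $2p\cdot2^p=k$ vertices in which no color occurs exactly
once, a contradiction.

So, for $|I|\leq p$, each component of $G_I$ has a uniquely colored vertex. Deleting
it and applying induction on $|I|$ gives $\td(G_I)\leq|I|$.
\qed\end{proof}

Proposition~\ref{prop:core} now follows. Color $G\in\DD$ properly with $\chi(\DD)$
colors. By Lemma~\ref{lem:bip}, any two colors induce a $d_0$-degenerate graph, with
$d_0$ depending only on $\DD$. So $G$ has an orientation with out-degrees at most
$d_0\,\chi(\DD)$, and its closed out-neighborhoods form a $2$-guide. Apply
Lemma~\ref{lem:step} for $k=2,\dots,p2^{p+1}-1$, and then Lemma~\ref{lem:color}.

\section{Strongly $\chi_p$-bounded classes of graphs}\label{sec:strong}
We need two standard consequences of bounded tree-depth. The first is the easy half
of the coloring theorem of \cite{NO1}.

\begin{lemma}\label{lem:count}
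If $H$ is a depth-$r$ minor of $G$ and $p=2r+2$, or if $H\in\TM_r(G)$ and $p=r+2$,
then $\ad(H)\leq2p\,\chi_p(G)^p$.
\end{lemma}
\begin{proof}
In both cases there are disjoint sets $V_x\subseteq V(G)$ with centers $z_x\in V_x$,
for $x\in V(H)$, with the following property. Each edge $xy$ of $H$ is represented by
a path from $z_x$ to $z_y$ that has at most $p$ vertices and runs first in $V_x$, then
in $V_y$.

Fix an optimal $\chi_p$-coloring, and group the edges of $H$ according to the set $I$
of colors on their paths. There are at most $\chi_p(G)^p$ groups. Each group forms a
minor of $G_I$: in the union of its paths, contract the part lying in $V_x$ onto
$z_x$. This minor has tree-depth at most $p$, so it has at most $p|H|$ edges.
\qed\end{proof}

The second is the finiteness of cores of bounded tree-depth \cite{NOtd}.

\begin{lemma}\label{lem:fold}
For all $p,q$ there is $M(p,q)$ with the following property. Every oriented graph of
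tree-depth at most $p$, with vertices labeled from a set of size $q$, has a
label-preserving homomorphism to itself whose image has at most $M(p,q)$ vertices.
\end{lemma}
\begin{proof}
We use induction on $p$, the case $p=0$ being trivial. In each component $K$, choose
a vertex $z$ with $\td(K-z)<p$. Refine the labels of $K-z$ by recording whether a
vertex is an in-neighbor, an out-neighbor or a non-neighbor of $z$. The map given by
induction, extended by $z\mapsto z$, sends $K$ into an induced subgraph with at most
$M(p-1,3q)+1$ vertices. These labeled subgraphs fall into boundedly many isomorphism
types. Map all those of the same type onto one of them.
\qed\end{proof}

For $\ell\geq1$, let $\vec F_\ell$ be the directed path $v_0v_1\dots v_{2\ell+2}$
together with the arcs $v_0v_{2\ell+1}$ and $v_1v_{2\ell+2}$. It is connected and
acyclic.

\begin{lemma}\label{lem:test}
If a directed graph $\vec G$ has a closed directed walk of length $2\ell$, then
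$\vec F_\ell\to\vec G$. If it has none, and its vertices of out-degree at least $2$
form an independent set, then $\vec F_\ell\nrightarrow\vec G$.
\end{lemma}
\begin{proof}
For the first claim, send $v_i$ to the vertex in position $i\bmod2\ell$ on the walk.
For the second, suppose that $h$ is a homomorphism. As there is no closed directed
walk of length $2\ell$, we have $h(v_1)\neq h(v_{2\ell+1})$ and
$h(v_2)\neq h(v_{2\ell+2})$. So the adjacent vertices $h(v_0)$ and $h(v_1)$ both have
out-degree at least $2$, a contradiction.
\qed\end{proof}

\begin{pstrong}
(iv)$\Rightarrow$(i): Being hereditary, $\CC$ excludes some induced $K_{s,s}$. So
both $\chi$ and $\bomega$ are bounded on each $\CC_t$, and
Proposition~\ref{prop:core} applies to $\CC_t$.

(i)$\Rightarrow$(ii): This follows from Lemma~\ref{lem:count}.

(ii)$\Rightarrow$(iii): Every graph in $\TM_r(G)$ is a depth-$r$ minor of $G$.

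(iii)$\Rightarrow$(iv): The case $r=0$ bounds the degeneracy in terms of $\omega$.
So $\CC$ is $\chi$-bounded and omits $K_{s,s}$ for large $s$. If $r\geq1$ and
$H\in\ITM_r(\CC)$, then $H^{(r)}$ is a triangle-free member of $\CC$, so (iii) bounds
$\ad(H)$.

(i)$\Rightarrow$(v): We use a quotient form of the construction in \cite{NO3}. Let
$\vec F$ be connected and acyclic, and put $p=\max(|\vec F|,2)$,
$q=\chi_p(\CC_{2^p})$ and $n=q\,M(p,1)^{2^q}$. Let $\vec D$ be the disjoint union of
all oriented graphs $\vec Q$, up to isomorphism, with $|\vec Q|\leq n$ and
$\vec F\nrightarrow\vec Q$. As $\vec F$ is connected, $\vec F\nrightarrow\vec D$.

Let $\vec G\in\vec\CC$ satisfy $\vec F\nrightarrow\vec G$. Then $\vec G$ contains no
transitive tournament on $p$ vertices. So its underlying graph is in $\CC_{2^p}$ and
has a $\chi_p$-coloring with $q$ colors. For each set $I$ of at most $p$ colors,
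Lemma~\ref{lem:fold} gives a homomorphism $h_I\colon\vec G_I\to\vec G_I$ taking at
most $M(p,1)$ values. Identify two vertices if they have the same color and the same
image under every $h_I$ defined on them. The quotient $\vec Q$ has at most $n$
vertices, and $\vec G\to\vec Q$.

Any set of at most $p$ vertices of $\vec Q$ induces a subgraph that maps to $\vec G$,
namely by $h_I$, where $I$ is its set of colors. Hence $\vec Q$ is an oriented graph
and $\vec F\nrightarrow\vec Q$. Thus $\vec G\to\vec Q\to\vec D$.

(v)$\Rightarrow$(iv): A dual of the transitive tournament on $t+1$ vertices has no
loop, and every orientation of a graph in $\CC_t$ maps to it. So $\CC$ is
$\chi$-bounded. Now let $\vec D_\ell$ be a dual of $\vec F_\ell$. By
Lemma~\ref{lem:test}, it has no closed directed walk of length $2\ell$.

Suppose that $K_{n,n}\in\CC$, with sides $\{a_1,\dots,a_n\}$ and $\{b_1,\dots,b_n\}$.
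Orient it by the arcs $a_ib_i$, and $b_ia_j$ for $j\neq i$. Every $a_i$ has
out-degree $1$, so by Lemma~\ref{lem:test} this orientation maps to $\vec D_1$. For
$i\neq j$, the directed path $a_ib_ia_j$ forces $a_i$ and $a_j$ to have distinct
images. Hence $n\leq|\vec D_1|$.

Finally, let $r\geq1$, $H\in\ITM_r(\CC)$ and $\ell=r+1$. Each orientation of $H$
gives one of $H^{(r)}$, in which the arcs become directed paths of length $\ell$. This
orientation has no closed directed walk of length $2\ell$, and its subdividing
vertices have out-degree $1$. By Lemma~\ref{lem:test}, it has a homomorphism $h$ to
$\vec D_\ell$. An edge $uv$ of $H$ is directed from $u$ to $v$ exactly when
$\vec D_\ell$ has a directed walk of length $\ell$ from $h(u)$ to $h(v)$, because such
walks cannot exist in both directions. So the restriction of $h$ to $V(H)$ determines
the orientation of $H$. Therefore $2^{\|H\|}\leq|\vec D_\ell|^{|H|}$, that is,
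$\ad(H)\leq2\log_2|\vec D_\ell|$.
\qed\end{pstrong}

\section{Weakly $\chi_p$-bounded classes of graphs}\label{sec:weak}
One more lemma is needed, and only for condition (ii) of Theorem~\ref{thm:weak}. Both
the lemma and the idea of counting colorings are due to Dvo\v r\'ak \cite{Dsub}.

\begin{lemma}\label{lem:chrom}
For each $k\geq1$, every graph $G$ of large enough average degree contains $J^{(1)}$
as a subgraph for some graph $J$ with $\chi(J)>k$.
\end{lemma}
\begin{proof}
We may assume that $G$ has large minimum degree. Let $m=\binom{k+1}2$, and put each
vertex in $B$ independently with probability $1/(4km)$. Let $A$ be the set of vertices
outside $B$ with more than $k$ neighbors in $B$. If the minimum degree is large
enough, each vertex is in $A$ with probability at least $1/2$. So we can fix an
outcome with $|A|>km|B|$.

For each $a\in A$, fix $k+1$ neighbors in $B$ and choose a pair among them, uniformly
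and independently. The chosen pairs form a graph $J$ on $B$ with
$J^{(1)}\subseteq G$. A given $k$-coloring of $B$ is proper for $J$ with probability
at most $(1-1/m)^{|A|}<e^{-k|B|}\leq k^{-|B|}$. So, for some choice of the pairs, no
$k$-coloring is proper.
\qed\end{proof}

\begin{pweak}
(iii)$\Rightarrow$(iv): If $\bomega(G)\leq s$ then $\omega(G)\leq2s+1$. So
Proposition~\ref{prop:core} applies to $\{G\in\CC\mid\bomega(G)\leq s\}$.

(iv)$\Rightarrow$(v): This follows from Ramsey's theorem.

(v)$\Rightarrow$(i): The case $p=1$ is $\chi$-boundedness. Let $p\geq2$ and
$k=\omega(\TM_{p-1}(G))$. Then $\omega(G)\leq k$. Moreover, $K_{s,s}\not\subseteq G$
for $s=(k+1)^2$, since $K_{s,s}$ contains $K_{k+1}^{(1)}$. So (v) bounds $\chi_p(G)$
in terms of $k$.

(i)$\Rightarrow$(iii): The case $p=1$ gives $\chi$-boundedness. Let $r\geq1$ and
$H\in\ITM_r(\CC)$. Take a bipartite spanning subgraph $H_0$ of $H$ with at least half
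of its edges, and let $G=H_0^{(r)}\in\CC$. The vertices of $G$ of degree at least $3$
belong to $H_0$. Two of them that are joined by a path of length at most $r+2$ are
adjacent in $H_0$, because $r+2<2(r+1)$. Hence $K_4\notin\TM_{r+1}(G)$. Now (i) bounds
$\chi_{r+2}(G)$ independently of $H$, and Lemma~\ref{lem:count} bounds $\ad(H_0)$,
hence $\ad(H)$.

(iii)$\Rightarrow$(ii): A monotone class of bounded average degree has bounded
chromatic number.

(ii)$\Rightarrow$(iii): There are triangle-free graphs of arbitrarily large chromatic
number, so the $\chi$-bounded class $\ITM_{2r+1}(\CC)$ omits some graph. Being
monotone, it has bounded clique number, and so its chromatic number is at most some
$k$. If $\ad(\ITM_r(\CC))$ were infinite, Lemma~\ref{lem:chrom} would give
$J^{(1)}\in\ITM_r(\CC)$ with $\chi(J)>k$. But then
$J^{(2r+1)}=(J^{(1)})^{(r)}\in\CC$, a contradiction.
\qed\end{pweak}

\section{$\chi_s$-bounded classes of graphs}\label{sec:star}
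Theorem~\ref{thm:star} does not assume $\chi$-boundedness, so the reduction to
bipartite graphs needs an argument. The next lemma is a special case of a theorem of
Kwan, Letzter, Sudakov and Tran \cite{KLST}, and we adapt their proof for
triangle-free graphs. We use the K\H ov\'ari--S\'os--Tur\'an bound \cite{KST}: for
fixed $s$, an $n$-vertex graph with no $K_{s,s}$ subgraph has $o(n^2)$ edges.

\begin{lemma}\label{lem:klst}
Fix $s,t\geq2$. Every graph $G$ with $K_{s,s}\not\subseteq G$ and large enough
degeneracy $d$ has an induced bipartite subgraph of average degree at least $t$.
\end{lemma}
\begin{proof}
Put $\alpha=t^{-t}/8$ and $\beta=2\cdot8^{2t}$, and fix $\varepsilon>0$ smaller than
both $1/(2t+10)$ and $\alpha^2/(4\beta)$. Asymptotic notation refers to $d\to\infty$.
We may assume that $G$ has minimum degree $d$. Let $n=|G|$, and orient $G$ with
out-degrees at most $d$. The set $L$ of vertices of degree at most $4d$ has size at
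least $n/2$, and $N(a)$ spans $o(d^2)$ edges for each $a\in L$.

Put each vertex in $S$ independently with probability $\varepsilon/d$. The vertices of
$S$ with no out-neighbor in $S$ form an independent set $B$. Let $A$ be the set of
vertices of $L\setminus S$ with at least $t$ neighbors in $B$.

For $a\in L$ and $d$ large, $N(a)$ contains at least $\frac12(d/t)^t$ independent sets
$U$ of size $t$. Let $Z_U$ consist of $a$, its neighbors, and the out-neighbors of the
vertices of $U$. As $|Z_U|\leq(t+5)d$, the event $S\cap Z_U=U$ has probability at
least $\frac12(\varepsilon/d)^t$. These events are disjoint, and each implies
$a\in A$. Hence $\EE|A|\geq\alpha\varepsilon^tn$.

If both ends of an edge $aa'$ of $G[L]$ are in $A$, then $S$ contains $2t$ vertices of
$N(a)\cup N(a')$ or meets $N(a)\cap N(a')$. The sum of $|N(a)\cap N(a')|$ over the
edges of $G[L]$ is $o(d^2)n$. So, for $d$ large,
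\[
\EE\|G[A]\|\leq dn(8\varepsilon)^{2t}+\frac\varepsilon d\,o(d^2)\,n
\leq\beta\varepsilon^{2t}dn.
\]
Keep each vertex of $A$ independently with probability
$\rho=\alpha/(2\beta\varepsilon^td)$, and delete one end of each surviving edge. The
resulting independent set $A'$ satisfies
\[
\EE|A'|\geq\rho\alpha\varepsilon^tn-\rho^2\beta\varepsilon^{2t}dn
=\frac{\alpha^2n}{4\beta d}>\frac{\varepsilon n}d\geq\EE|B|.
\]
In an outcome with $|A'|>|B|$, the bipartite graph $G[A'\cup B]$ has at least $t|A'|$
edges and fewer than $2|A'|$ vertices.
\qed\end{proof}

Recall that a star coloring is a proper coloring with no two-colored path on four
vertices.

\begin{pstar}
Let $\CC$ be the class in question. If $r=1$, Ramsey's theorem bounds the maximum
degree of $G\in\CC$ in terms of $\omega(G)$. A greedy coloring of the square of $G$ is
then a suitable star coloring.

Suppose that $T\subseteq T_0^{(1)}$ for a tree $T_0$. Each component of $T$ is induced
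in $T_0^{(1)}$. So $T$ is an induced subgraph of $T_1^{(1)}$, where the forest $T_1$
is a disjoint union of copies of $T_0$. The monotone class $\ITM_1(\CC)$ omits $T_1$,
and therefore has bounded average degree. By Ramsey's theorem and
Lemmas~\ref{lem:bip} and~\ref{lem:klst}, the degeneracy of $G\in\CC$ is bounded in
terms of $\omega(G)$. This gives a $2$-guide, and Lemma~\ref{lem:step} gives a
$3$-guide $R$, of width bounded in terms of $\omega(G)$.

Every $R^2$-proper coloring is a star coloring. It is proper, since edges have roots.
On a two-colored path $x_1x_2x_3x_4$, the $R$-root of $\{x_1,x_2,x_3\}$ would be
$x_2$, and that of $\{x_2,x_3,x_4\}$ would be $x_3$. Then $x_3\in R^2(x_1)$, although
$x_1$ and $x_3$ have the same color.

For the converse we follow \cite{JNO} and Wood \cite{Wood}. Suppose that $r\geq2$ and
that no $1$-subdivided tree contains $T$. By a theorem of Erd\H os \cite{Erdos}, there
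are graphs $H$ of girth greater than $|T|$ and arbitrarily large chromatic number. Any
$|T|$ vertices of $H^{(1)}$ induce a subgraph of a $1$-subdivided tree, and $H^{(1)}$
has no cycle of length $3$ or $4$. So $H^{(1)}$ is a triangle-free member of $\CC$.

Consider a star coloring of $H^{(1)}$ with $q$ colors. If two edges of $H$ share an
end and their three ends have the same color, then their subdividing vertices have
different colors. So each color class induces in $H$ a graph of maximum degree less
than $q$, and $\chi(H)\leq q^2$. Hence $\chi_s(H^{(1)})$ is unbounded.
\qed\end{pstar}

\section{Conclusion}
The arguments above also reprove, in qualitative form, the main results that they
replace. Lemmas~\ref{lem:bip} and~\ref{lem:klst} give the theorem of K\"uhn and
Osthus \cite{KO} on induced $1$-subdivisions. Proposition~\ref{prop:core} and
Lemma~\ref{lem:count} give both Dvo\v r\'ak's characterization of bounded expansion by
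induced subdivisions \cite{Dind} and the low tree-depth coloring theorem \cite{NO1}.
We have made no attempt to optimize the bounds.

Lemma~\ref{lem:color} needs roots for sets of size exponential in $p$, whereas sets of
size $3$ were enough for $p=2$. We do not know whether this saving persists.

\begin{problem}
If $G$ has a $(p+1)$-guide of width $w$, is $\chi_p(G)$ bounded in terms of $p$ and $w$?
\end{problem}

\end{document}
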